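# Estimating mixtures by randomized plug-in classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much harder it is to estimate a mixture of $k$ densities from an arbitrary class than a single one. Suppose that $m(\epsilon)=\lambda\epsilon^{-\alpha}$ observations suffice to estimate one density within total variation $\epsilon$. The best known general bound for mixtures exceeds $k\,m(\epsilon)$ by a factor of order $\epsilon^{-2}\ln k$, and whether this factor is tight was left open. We show that for $\alpha>1$ its exact worst-case order is $\epsilon^{-1}\ln(k/\epsilon)$. Under squared Hellinger loss the exact order is only $\ln(k/\epsilon)$, so that mixtures from any class cost nearly the same as $k$ separate estimation problems. Both results follow from matching nonasymptotic bounds for a general function $m$, which also cover $\alpha=1$. The estimator repeatedly labels the data by randomized plug-in classifiers and selects among the resulting fits with a complexity penalty. It adapts to the unknown number of components.

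## 1 Introduction

Finite mixtures are the standard model for data drawn from several populations. Optimal rates for a single population are known for many classes of densities, while the corresponding results for mixtures are usually derived anew for each class. It is natural to ask what the former imply about the latter in general.

Let $\mathcal F$ be a class of densities on a $\sigma$-finite measure space $\mathcal X$, and let $\mathcal F_k$ be the set of mixtures $\sum_{l=1}^k w_lf_l$ with $f_l\in\mathcal F$. The loss $\rho$ will be the total variation distance or the squared Hellinger distance,
$$
TV(f,g)=\frac12\int|f-g|,\qquad H^2(f,g)=\frac12\int(\sqrt f-\sqrt g)^2 .
$$
The sample complexity $n_\rho(\mathcal F,\epsilon)$ is the smallest number of i.i.d. observations from which some estimator achieves loss at most $\epsilon$ with probability at least $2/3$, for every $f\in\mathcal F$. If the population labels were observed, one would expect a mixture to require about $k\,n_\rho(\mathcal F,\epsilon)$ observations. We want to find the extra price of not observing them.

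One approach to mixtures bounds the VC-dimension of the sets on which one mixture exceeds another (Yatracos, 1985; Devroye and Lugosi, 2001). Compton and Li (2026) developed a version of it for Hellinger loss. A second approach is sample compression, by which Ashtiani *et al.* (2020) obtained nearly optimal bounds for Gaussian mixtures. Both use the structure of $\mathcal F$.

Ashtiani, Ben-David and Mehrabian (2018) gave a reduction that needs only an estimator for $\mathcal F$. They try all labelings of a sample, fit the components for each labeling, and choose among the fits on fresh data. If $n_{TV}(\mathcal F,\epsilon)\le m(\epsilon)=\lambda\epsilon^{-\alpha}$ with $\alpha\ge1$, their bound is
$$
n_{TV}(\mathcal F_k,\epsilon)=O\left(k\,m(\epsilon)\,\frac{\ln k}{\epsilon^2}\right),\tag{1}
$$
apart from an adjustment of the confidence level. Ashtiani and Mehrabian (2018, discussion of Theorem 13) raised the question of whether the factor $\epsilon^{-2}\ln k$ is tight. We are not aware of a later improvement of (1) for general classes.

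We settle this question with an idea from multiclass classification. Abramovich, Grinshtein and Levy (2021) control a plug-in classifier through the Kullback–Leibler divergence between the true and estimated class probabilities. They bound this divergence by the squared Hellinger distance when the probabilities stay away from zero, and they select a model by a complexity penalty. We apply these steps to the unobserved labels. A rough estimate of the components gives a plug-in classifier whose divergence from the true class probabilities is small. Hence far fewer labelings need to be tried if they are drawn from this classifier. One of them yields a better estimate, and the step can be repeated.

For $\alpha>1$ we find that the factor in (1) should be $\epsilon^{-1}\ln(k/\epsilon)$, and we construct a class for which this order is attained. For example, a class that can be estimated at the rate $n^{-1/2}$ has two-component mixtures that can be estimated at the rate $(\ln n/n)^{1/3}$, and no faster in general. The bound (1) gives $n^{-1/4}$. Under squared Hellinger loss the factor drops to $\ln(k/\epsilon)$, again with a matching lower bound.

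Several other ingredients are borrowed. Drawing labels from the current fit is the stochastic E-step of Celeux and Diebolt (1985). The fact that $e^{O(KL)}$ draws from one distribution suffice to imitate another is known from channel simulation and importance sampling (Harsha *et al.*, 2010; Chatterjee and Diaconis, 2018). The final selection is a variant of the T-estimator of Birgé (2006). In the lower bound a small part of the mass of a distribution encodes its identity, a device used by Ben-David *et al.* (2023).

Section 2 constructs the estimator. Section 3 gives the bounds for total variation, and Section 4 treats Hellinger loss. The proofs are collected in the Appendix.

## 2 Construction of an estimator

### 2.1 Model and assumptions

Fix $\rho\in\{TV,H^2\}$. We access $\mathcal F$ only through the following assumption.

**Assumption (A).** *There are $\kappa\in[1,\infty]$ and a function $m$ on $(0,1)$ with the following property. For each $t\in(0,1)$, some density estimator $A_t$ based on $\lceil m(t)\rceil$ i.i.d. observations from an arbitrary density $g$ satisfies*
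$$
P\big(\rho(A_t,g)\le\kappa\,\rho(f,g)+t\big)\ge 2/3\qquad\text{for every } f\in\mathcal F .
$$

We set $\infty\cdot0=0$. For $\kappa=\infty$ the assumption then says only that $n_\rho(\mathcal F,t)\le\lceil m(t)\rceil$. A finite $\kappa$ means that the estimators also tolerate misspecification.

**Assumption (B).** *The function $t\,m(t)$ is non-increasing and is at least $1$.*

This holds for $m(t)=\lambda t^{-\alpha}$ with $\lambda,\alpha\ge1$. Any non-increasing $m$ can be enlarged to satisfy it.

The bounds will be expressed through
$$
\Gamma_k(\epsilon)=k\int_\epsilon^1 m(t)\ln\frac{ek}{t}\,dt .\tag{2}
$$
Put $\beta=2$ for $\rho=TV$ and $\beta=1$ for $\rho=H^2$. Write $[k]=\{1,\ldots,k\}$ and
$$
t_j=2^{-j},\qquad u_j=t_j\,m(t_j),\qquad S_k(J)=k\sum_{j=1}^J u_j\ln\frac{ek}{t_j}.
$$

We observe $2n$ i.i.d. points from an unknown density $g$. The first half is used to generate candidates and the second half to select one.

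### 2.2 Randomized plug-in classification

For each $k$, let $J_k$ be the largest integer $J\ge0$ with $80\,S_k(J)\le n\,t_J^\beta$. We consider only the finitely many $k$ with $J_k\ge1$. If there are none, the estimator is arbitrary. For $1\le j\le J_k$ set
$$
N_j=k\lceil m(t_j)\rceil,\qquad R_j=10(J_k-j+1),\qquad M_j=\left\lceil\exp\left(2^{16}N_jt_j\ln\frac{ek}{t_j}\right)\right\rceil .
$$
From the first half of the data, reserve $R_j$ subsamples of size $N_j$ for each level $j$, all of them disjoint. This is possible because Assumption (B) gives $m(t_j)\le2^{j-J_k}m(t_{J_k})$, and so
$$
\sum_{j=1}^{J_k}R_jN_j\le80\,k\,m(t_{J_k})\le 80\,S_k(J_k)/t_{J_k}\le n .
$$
The same data are reused for different $k$.

A *candidate* is a joint density $Q(l,x)=\widehat w_l\widehat f_l(x)$ on $[k]\times\mathcal X$. Fix $f_0\in\mathcal F$. The only candidate of level $0$ is $f_0(x)/k$. Given the candidates of level $j-1$, carry out the following two steps for each such candidate $Q$ and each of the $R_j$ subsamples.

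*1. Classification.* Form the plug-in class probabilities, bounded away from zero:
$$
q(l\mid x)=(1-t_j)\,\frac{\widehat w_l\widehat f_l(x)}{\sum_{r}\widehat w_r\widehat f_r(x)}+\frac{t_j}{k},\tag{3}
$$
where $0/0$ is read as $1/k$. Label the points of the subsample independently according to (3). Generate $M_j$ independent labelings in this way.

*2. Refitting.* For each labeling, each class $l$ and each $1\le a\le j$, cut the points with label $l$ into consecutive blocks of size $\lceil m(t_a)\rceil$, and apply $A_{t_a}$ to every complete block. These fits, together with $f_0$, are the options for $\widehat f_l$. Combine the options for the $k$ classes in all possible ways, with all probability vectors $\widehat w$ whose entries are multiples of $t_j/k$. We call the resulting candidates the *offspring* of the labeled subsample.

All offspring together form level $j$. Let $\mathcal L_k$ be the list of the mixtures $\sum_lQ(l,\cdot)$ over all candidates of levels $0,\ldots,J_k$.

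### 2.3 Penalized selection

We use the following standard tests. For any two densities $p,p'$ there is a test between them, based on $n$ i.i.d. observations from $g$, such that
$$
P(\text{the test chooses }p')\le\exp\big(-n\rho(p,p')^\beta/8\big)\quad\text{if }\rho(g,p)\le\rho(p,p')/16,\tag{4}
$$
and the same holds with $p$ and $p'$ interchanged. For $TV$, compare the empirical frequency of $\{p>p'\}$ with the average of its probabilities under $p$ and $p'$, and apply Hoeffding's inequality. For $H^2$, use the test of Birgé (2006, 2013), whose error is at most $\exp(-nH^2(p,p')/4)$ when $H(g,p)\le H(p,p')/4$.

Give every member of $\mathcal L_k$ the complexity penalty
$$
Pen(k)=\left(\frac{8(\ln|\mathcal L_k|+k+2)}{n}\right)^{1/\beta}.\tag{5}
$$
Compare every two members $p,p'$ of the combined lists. If $\rho(p,p')$ exceeds both penalties, the winner is chosen by the test (4) on the second half of the data. Otherwise the member with the smaller penalty wins, with ties broken in a fixed order. Define
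$$
\widehat p=\arg\min_p D(p),\qquad D(p)=\max\{\rho(p,p'):p'\text{ beats }p\},\tag{6}
$$
where the maximum over the empty set is $0$.

The estimator does not require the number of components. Like the reduction behind (1), it examines exponentially many fits, and our results concern sample size only.

## 3 Total variation bounds

We first bound the error of $\widehat p$ and then show that no other procedure does better for all classes.

**Theorem 1.** *Let Assumptions (A) and (B) hold with $\rho=TV$. There is an absolute constant $C_1$ such that for every density $g$, every $k\ge1$, every $p\in\mathcal F_k$ and every $0<\epsilon\le1/4$ with*
$$
n\ge160\,\frac{\Gamma_k(\epsilon)}{\epsilon^2},
$$
*the estimator (6) satisfies*
$$
P\Big(TV(\widehat p,g)\le C_1\big(\kappa\,TV(p,g)+\epsilon\big)\Big)\ge2/3 .
$$

For $g\in\mathcal F_k$ one takes $p=g$, and no robustness of the estimators $A_t$ is needed. For finite $\kappa$ the theorem covers misspecified models as well. We have not tried to optimize the constant multiplying $\kappa$.

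The logarithm in (2) has a simple interpretation. At accuracy $t$, about $d_0=tN$ of the $N$ plug-in labels need correction. Locating them costs $d_0\ln(Ne/d_0)$ nats, and naming their classes costs $d_0\ln k$. These correspond to the selection and estimation terms in the penalty of Abramovich, Grinshtein and Levy (2021). The next theorem shows that both costs are unavoidable.

**Theorem 2.** *Let $m$ satisfy Assumption (B). There is a class $\mathcal F$ of distributions on a countable set that satisfies Assumption (A) for $\rho=TV$, with $\kappa=1026$ and with $2^{13}m$ in place of $m$, and for which*
$$
n_{TV}(\mathcal F_k,\epsilon)\ge C_2\,\frac{\Gamma_k(2^{13}\epsilon)}{\epsilon^2}
$$
*simultaneously for all $k\ge2$ and $0<\epsilon\le2^{-13}$. Here $C_2>0$ is an absolute constant. The bound holds even for mixtures whose components have equal weights and disjoint supports.*

Consider now the setting of (1). Let $n^*_\rho(k,\epsilon)$ be the supremum of $n_\rho(\mathcal F_k,\epsilon)$ over all classes with $n_\rho(\mathcal F,t)\le\lambda t^{-\alpha}$ for all $t\in(0,1)$. For $x\le1/2$, the integral $\int_x^1t^{-\alpha}\ln(ek/t)\,dt$ is of order $x^{1-\alpha}\ln(ek/x)$ if $\alpha>1$, and of order $\ln(1/x)\ln(ek/x)$ if $\alpha=1$. Theorems 1 and 2 therefore give the following answer to the question of Section 1.

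**Corollary 1.** *Let $\lambda\ge2^{14}$, $k\ge2$ and $0<\epsilon\le2^{-14}$. Up to constants depending only on $\alpha$,*
$$
n^*_{TV}(k,\epsilon)\asymp k\lambda\epsilon^{-\alpha}\times
\begin{cases}\epsilon^{-1}\ln(k/\epsilon),&\alpha>1,\\[2pt] \epsilon^{-1}\ln(k/\epsilon)\ln(1/\epsilon),&\alpha=1.\end{cases}
$$

For $\alpha>1$ there are two regimes.

*1. Few components: $k\le1/\epsilon$.* The sample complexity is linear in $k$, with the extra factor $\epsilon^{-1}\ln(1/\epsilon)$. The main cost is that of locating the misclassified observations, and it is already present for $k=2$.

*2. Many components: $k>1/\epsilon$.* The extra factor is $\epsilon^{-1}\ln k$, and the main cost is that of naming the classes. Thus the $\ln k$ in (1) is necessary, as is exactly one of the two powers of $1/\epsilon$.

## 4 Improved bounds under Hellinger loss

The number of labelings that must be tried is governed by the squared Hellinger distance. A total variation error $t$ guarantees only $H^2\le t$, whereas selecting a density at that accuracy costs $t^{-2}$ observations per nat. When the components can be estimated in Hellinger distance, this mismatch disappears.

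**Theorem 3.** *Theorems 1 and 2 hold with $TV$ replaced by $H^2$ throughout, including in Assumption (A), and with the denominators $\epsilon^2$ replaced by $\epsilon$. That is, $n\ge160\,\Gamma_k(\epsilon)/\epsilon$ implies*
$$
P\Big(H^2(\widehat p,g)\le C_1\big(\kappa H^2(p,g)+\epsilon\big)\Big)\ge2/3,
$$
*and there is a class as in Theorem 2 with $n_{H^2}(\mathcal F_k,\epsilon)\ge C_2\,\Gamma_k(2^{13}\epsilon)/\epsilon$.*

By Assumption (B),
$$
\Gamma_k(\epsilon)/\epsilon\le k\,m(\epsilon)\ln(ek/\epsilon)\ln(1/\epsilon).
$$
Hence, for every class, the absence of labels costs at most two logarithmic factors over $k\,m(\epsilon)$. For polynomial $m$ we obtain the exact price.

**Corollary 2.** *Under the conditions of Corollary 1,*
$$
n^*_{H^2}(k,\epsilon)\asymp k\lambda\epsilon^{-\alpha}\times
\begin{cases}\ln(k/\epsilon),&\alpha>1,\\[2pt] \ln(k/\epsilon)\ln(1/\epsilon),&\alpha=1.\end{cases}
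$$

We illustrate Theorem 3 with two classes on $\mathbb R^d$.

*1. Gaussian densities.* The sample mean and covariance give $m(t)=Cd^2/t$. Since $TV\le\sqrt2H$, arbitrary Gaussian mixtures can be estimated within total variation $\epsilon$ from $O\big(kd^2\epsilon^{-2}\ln(k/\epsilon)\ln(1/\epsilon)\big)$ observations. This recovers the nearly optimal order of Ashtiani *et al.* (2020) from the rate for a single Gaussian alone. The reduction (1) gives $\epsilon^{-4}$ here.

*2. Log-concave densities.* For fixed $d\ge2$, the minimax squared Hellinger risk is $n^{-2/(d+1)}$ up to logarithmic factors (Kim and Samworth, 2016; Kur, Dagan and Rakhlin, 2019). By Theorem 3, mixtures of $k$ arbitrary log-concave densities can be estimated with squared Hellinger error $(k/n)^{2/(d+1)}$ up to logarithmic factors. No conditions on their weights, scales or separation are needed.

## Appendix

We write $C$ for absolute constants whose values may change from one use to the next. We treat both losses together, so the two proofs below also establish Theorem 3.

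Both losses lie in $[0,1]$, do not increase under marginalization, and satisfy
$$
H^2\le\rho,\qquad \rho(f,g)\le2\rho(f,h)+2\rho(h,g).\tag{7}
$$
Let $P$ and $Q$ be joint laws of a pair $(U,V)$. Apply (7) to the intermediate law that has the marginal $P_U$ and the conditional $Q(\cdot\mid U)$. This gives
$$
E_P\,\rho\big(P(\cdot\mid U),Q(\cdot\mid U)\big)\le2\rho(P,Q)+2\rho(P_U,Q_U)\le4\rho(P,Q),\tag{8}
$$
for any version of the conditional laws. If two probability vectors satisfy $p_l\le Bq_l$ for all $l$, then
$$
KL(p,q)\le2(2+\ln B)\,H^2(p,q)\tag{9}
$$
(Birgé and Massart, 1998, Lemma 5). Finally, for $s>0$,
$$
\sum_{a\ge1}t_ae^{-st_a}\le2\sum_{a\ge1}\int_{t_a/2}^{t_a}e^{-sx}dx\le\frac2s.\tag{10}
$$

### Proof of Theorem 2 and of the lower bound in Theorem 3

Each distribution in our class reveals its parameters by moving a little mass into the territory of other distributions. In a suitable mixture these moves cancel exactly. The parameters then remain visible only through a weak perturbation, which still has to be estimated.

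*Step 1: the class.* Fix integers $K,J\ge1$. For $1\le j\le J$ let
$$
s_j=\lceil u_j\rceil,\qquad B_j=2^{7+\lfloor j/2\rfloor},\qquad a_j=\frac{c_Jt_j}{s_j},\qquad c_J=\Big(2\sum_{j=1}^JB_jt_j\Big)^{-1}\in[2^{-9},2^{-7}],
$$
and
$$
Z_j=[K]\times[B_j],\qquad W=K\sum_{j=1}^Js_j\ln(KB_j),\qquad \omega_j=\frac{K\ln(KB_j)}{2W}.
$$
Then $\sum_js_jB_ja_j=\sum_js_j\omega_j=1/2$.

Put $\tau=t_J/16$ and $\gamma=\tau^{\beta/2}$. For $z\in Z_j$, let $\nu_z$ be the law on the cube $\{-1,1\}^{Z_j}$ with density $1+\gamma x_z$ relative to the uniform law. For $z\ne z'$ we have $TV(\nu_z,\nu_{z'})=\gamma/2$ and $H^2(\nu_z,\nu_{z'})=(1-\sqrt{1-\gamma^2})/2$. For either loss, therefore,
$$
\tau/4\le\rho(\nu_z,\nu_{z'})\le\tau/2.\tag{11}
$$

Call a pair $(j,i)$ with $j\in[J]$ and $i\in[s_j]$ a *slot*. The sample space consists of $2K$ disjoint *homes* $h=(\sigma,l)\in\{0,1\}\times[K]$. For every slot $(j,i)$, the home $h$ contains $B_j$ points $(h,j,i,b)$, $b\in[B_j]$, which we call *cells*, and a separate copy of the cube $\{-1,1\}^{Z_j}$.

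Given a home $h=(\sigma,l)$ and an array $z=(z_{ji})$ with $z_{ji}\in Z_j$, define a distribution $f_{h,z}$ as follows. For each slot, with $z_{ji}=(l',b)$, it places:

- mass $a_j$ on every cell $(h,j,i,b')$ with $b'\ne b$;
- mass $a_j$ on the cell $((1-\sigma,l'),j,i,b)$;
- the measure $\omega_j\nu_{z_{ji}}$ on the cube of this slot in $h$.

The total mass is $1$, and the mass outside $h$ is $\sum_js_ja_j\le2^{-7}$. Let $\mathcal F$ consist of all these distributions, using disjoint sample spaces for different pairs $(K,J)$.

Both losses are sums over points. Changing $z_{ji}$ affects at most four cells and one cube. Since $\omega_j\le1/(2s_j)$ and $\tau\le t_j/16$,
$$
\rho(f_{h,z},f_{h,z'})\le\sum_{(j,i):\,z_{ji}\ne z'_{ji}}\Big(2a_j+\frac{\omega_j\tau}2\Big)\le\sum_{(j,i):\,z_{ji}\ne z'_{ji}}\frac{t_j}{32s_j}.\tag{12}
$$

*Step 2: verification of Assumption (A).* Fix $t$ and take $1+N$ observations from $g$, where $N=\lceil2^{12}m(t)\rceil$. Note that $1+N\le2^{13}m(t)$.

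Let $\widehat h$ be the home of the first observation. It also determines $K$ and $J$. Let $T_{ji}$ be the set of cells of slot $(j,i)$ in the $K$ homes whose first coordinate differs from that of $\widehat h$. These cells are indexed by $Z_j$. Let $\widehat z_{ji}$ be the index of the first of the remaining $N$ observations that falls in $T_{ji}$, or an arbitrary index if there is none. Return $\widehat f=f_{\widehat h,\widehat z}$.

Take any $f=f_{h,z}\in\mathcal F$ and put $\eta=\rho(f,g)$. We may assume $\eta\le1/1026$, since otherwise the required bound is trivial. Then $TV(f,g)\le\sqrt{2\eta}<0.045$, so $P(\widehat h=h)>0.94$. Condition on this event.

On $T_{ji}$, the distribution $f$ has a single atom, of mass $a_j$. Let $g_0$ be the $g$-mass of this atom and $g_1$ the $g$-mass of the rest of $T_{ji}$. The contribution of $T_{ji}$ to $H^2(f,g)$ is
$$
\eta_{ji}=\tfrac12\big((\sqrt{a_j}-\sqrt{g_0})^2+g_1\big),
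$$
and $\sum\eta_{ji}\le\eta$. If $g_0\ge a_j/4$, then
$$
P(\widehat z_{ji}\ne z_{ji})\le e^{-Ng_0}+\frac{g_1}{g_0}\le e^{-Na_j/4}+\frac{8\eta_{ji}}{a_j}.
$$
If $g_0<a_j/4$, the final bound is still valid because $8\eta_{ji}/a_j\ge1$. Using (12) and $t_j/(32s_j)\le16a_j$, we get
$$
E\rho(\widehat f,f)\le\frac1{32}\sum_{j=1}^Jt_je^{-Na_j/4}+128\eta .
$$

In the last sum, the terms with $t_j<t$ contribute at most $2t$. For $t_j\ge t$, Assumption (B) gives $s_j\le2u_j\le2t\,m(t)$, and hence $Na_j/4\ge t_j/t$. By (10), these terms also contribute at most $2t$. Thus $E\rho(\widehat f,f)\le t/8+128\eta$.

By Markov's inequality and (7), with conditional probability at least $3/4$,
$$
\rho(\widehat f,g)\le8(t/8+128\eta)+2\eta=t+1026\eta .
$$
Since $0.94\cdot3/4>2/3$, Assumption (A) holds as claimed.

*Step 3: the mixtures.* Given $k\ge2$ and $\epsilon\le2^{-13}$, let $K=\lfloor k/2\rfloor$ and choose $J\ge1$ with $2^{12}\epsilon\le t_J<2^{13}\epsilon$. Then $2^8\epsilon\le\tau<2^9\epsilon$.

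Independently for each slot, draw a uniform permutation $\pi_{ji}$ of $[K]$ and independent uniform elements $b_{ji}(1),\ldots,b_{ji}(K)$ of $[B_j]$. Denote the whole collection by $\theta$. Define arrays $z(h)$ by
$$
z_{ji}(0,l)=\big(\pi_{ji}(l),b_{ji}(l)\big),\qquad z_{ji}\big(1,\pi_{ji}(l)\big)=\big(l,b_{ji}(l)\big),
$$
and set
$$
p_\theta=\frac1{2K}\sum_hf_{h,z(h)}\in\mathcal F_k .
$$
In slot $(j,i)$, the components with homes $(0,l)$ and $(1,\pi_{ji}(l))$ exchange their cells numbered $b_{ji}(l)$. Consequently the components have disjoint supports, and every cell of this slot has $p_\theta$-mass $a_j/(2K)$, whatever $\theta$ is.

Let $p_0$ be obtained from $p_\theta$ by replacing every $\nu_z$ with the uniform law. It does not depend on $\theta$. The cubes have total mass $1/2$, so
$$
KL(p_\theta,p_0)\le\chi^2(p_\theta,p_0)=\gamma^2/2.\tag{13}
$$

For two parameters $\theta,\theta'$ with arrays $z,z'$, define their agreement by
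$$
V(\theta,\theta')=\sum_{(j,i)}\sum_{l=1}^K\ln(KB_j)\,I\{z_{ji}(0,l)=z'_{ji}(0,l)\}\in[0,W].
$$
Counting only the cubes in the homes $(0,l)$ and using (11), we obtain
$$
\rho(p_\theta,p_{\theta'})\ge\frac{\tau}{16}\left(1-\frac{V(\theta,\theta')}{W}\right).\tag{14}
$$

*Step 4: the information bound.* Fix $\theta'$ and a slot $(j,i)$. The probability that $\theta$ agrees with $\theta'$ at $r$ prescribed values of $l$ in this slot is $(K-r)!/(K!B_j^r)$. Expanding the product gives
$$
E\prod_{l=1}^K\big(1+KB_j\,I\{z_{ji}(0,l)=z'_{ji}(0,l)\}\big)=\sum_{r=0}^K\frac{K^r}{r!}\le e^K .
$$
The slots are independent and $\ln(KB_j)>4$, so
$$
\ln Ee^{V(\theta,\theta')}\le K\sum_js_j\le W/4.\tag{15}
$$

Suppose that an estimator $\widetilde p$ based on $n$ observations has loss at most $\epsilon$ with probability at least $2/3$ under every $p_\theta$. Let $\widehat\theta$ minimize $\rho(p_{\theta'},\widetilde p)$ over $\theta'$. When $\widetilde p$ succeeds, (7) gives $\rho(p_{\widehat\theta},p_\theta)\le4\epsilon$, and then (14) gives $V(\theta,\widehat\theta)\ge3W/4$. Hence $EV(\theta,\widehat\theta)\ge W/2$.

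Now use the variational inequality $E_PV\le KL(P,P_0)+\ln E_{P_0}e^V$. Take $P$ to be the joint law of $\theta$ and the data. Under $P_0$, let the data be i.i.d. from $p_0$ and independent of $\theta$. By (13) and (15),
$$
W/2\le n\gamma^2/2+W/4,\qquad\text{so that}\qquad n\ge\frac{W}{2\tau^\beta}.
$$

Finally, $K\ge k/3$ and $KB_j\ge\sqrt{ek/t_j}$. The integrand in (2) is non-increasing, so
$$
W\ge S_k(J)/6\ge\Gamma_k(t_J)/6\ge\Gamma_k(2^{13}\epsilon)/6 .
$$
Together with $\tau<2^9\epsilon$, this proves the lower bounds. $\square$

### Proof of Theorem 1 and of the upper bound in Theorem 3

Fix $g$, $k$ and $p=\sum_lw_lf_l$, and put $\eta=\rho(p,g)$. We may assume that $\kappa\eta$ is finite. Suppose that $n\ge160\,\Gamma_k(\epsilon)/\epsilon^\beta$, and choose $J\ge1$ with $2\epsilon\le t_J<4\epsilon$. Comparing each term of $S_k(J)$ with the integral over $[t_j/2,t_j]$ gives $S_k(J)\le2\Gamma_k(\epsilon)$. Therefore $J_k\ge J$ and $t_{J_k}<4\epsilon$.

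We first attach labels to $g$. Let $P^\circ(l,x)=w_lf_l(x)$ and define
$$
G(l,x)=g(x)P^\circ(l\mid x)=v_lg_l(x),
$$
where $P^\circ(l\mid x)=w_l$ if $p(x)=0$, and $v$ is the marginal law of the label under $G$. Classes with $v_l=0$ are omitted from the sums below. The laws $G$ and $P^\circ$ have the same conditional law of the label given $x$, so $\rho(G,P^\circ)=\eta$. By (8),
$$
\sum_lv_l\,\rho(g_l,f_l)\le4\eta.\tag{16}
$$

Call a candidate $Q$ of level $j$ *good* if $\rho(G,Q)\le110\,t_j$. The candidate of level $0$ is good. The argument rests on three lemmas.

**Lemma 1.** *Let $1\le j\le J_k$ and $\kappa\eta\le t_j$. With probability at least $1/2$, a labeled sample of $N_j$ i.i.d. pairs from $G$ has a good offspring of level $j$.*

**Lemma 2.** *Under the conditions of Lemma 1, let $Q$ be a fixed good candidate of level $j-1$. Apply the two steps of Section 2.2 to $Q$ and to $N_j$ i.i.d. observations from $g$. With probability at least $1/5$, they produce a good candidate of level $j$.*

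**Lemma 3.** *Given the lists, for any fixed $p^*\in\mathcal L_k$, with probability at least $0.9$,*
$$
\rho(\widehat p,g)\le34\,\rho(p^*,g)+2\,Pen(k).
$$

Let $j^*$ be the largest $j\in[J_k]$ with $\kappa\eta\le t_j$, or $0$ if there is none. Then $t_{j^*}\le t_{J_k}+2\kappa\eta$.

Suppose that level $j-1$ contains a good candidate, where $j\le j^*$. The $R_j$ subsamples of level $j$ are independent of each other and of the earlier levels. By Lemma 2, level $j$ contains no good candidate with conditional probability at most $(4/5)^{R_j}$. Since $\sum_{i\ge1}(4/5)^{10i}<0.13$, with probability at least $0.87$ there is $p^*\in\mathcal L_k$ with
$$
\rho(p^*,g)\le110\,(t_{J_k}+2\kappa\eta).\tag{17}
$$

It remains to bound the penalty. We have $N_j\le2ku_j/t_j$. For one labeled subsample, each class has at most $1+jN_j\le3ku_j/t_j^2$ options, and there are at most $(2k/t_j)^k$ weight vectors. Since $u_j\ge1$, the logarithm of the number of its offspring is at most $Cku_j\ln(ek/t_j)$. The same bound holds for $\ln M_j$. Also,
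$$
\sum_{j=1}^{J_k}\ln R_j=\sum_{j=1}^{J_k}\ln(10j)\le CS_k(J_k).
$$
Multiplying these counts over the levels gives
$$
\ln|\mathcal L_k|+k+2\le CS_k(J_k)\le Cn\,t_{J_k}^\beta ,
$$
so $Pen(k)\le Ct_{J_k}$. By (17) and Lemma 3, $\rho(\widehat p,g)\le C(\kappa\eta+\epsilon)$ with probability at least $0.87\cdot0.9>2/3$. $\square$

#### Proof of Lemma 1

Condition on the labels, and let $n_l$ be the size of class $l$. The points of this class are i.i.d. from $g_l$. Let $\widehat f_l$ be the option closest to $g_l$, and put
$$
e_l=\big(\rho(\widehat f_l,g_l)-\kappa\rho(f_l,g_l)\big)_+\in[0,1].
$$
For $1\le a\le j$, Assumption (B) gives $\lceil m(t_a)\rceil\le2u_j/t_a$. The blocks for a given $a$ are disjoint, so Assumption (A) implies
$$
P(e_l>t_a\mid n_l)\le3^{-\lfloor n_l/\lceil m(t_a)\rceil\rfloor}\le3\exp\Big(-\frac{n_lt_a}{2u_j}\Big).
$$
We also have $e_l\le t_j+\sum_{a=1}^jt_aI\{e_l>t_a\}$. By (10), $E(e_l\mid n_l)\le t_j+12u_j/n_l$ for $n_l\ge1$. Hence, for all $n_l\ge0$,
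$$
E(e_l\mid n_l)\le t_j+\frac{24u_j}{n_l+1}.
$$
The count $n_l$ is binomial, so $E(n_l+1)^{-1}\le1/(N_jv_l)$. It follows that
$$
E\sum_lv_le_l\le t_j+\frac{24ku_j}{N_j}\le25\,t_j .
$$
By Markov's inequality, $\sum_lv_le_l\le50\,t_j$ with probability at least $1/2$.

The grid of weights contains a vector $\widehat w$ with $\rho(v,\widehat w)\le t_j$. On the above event, (7) and (16) show that the offspring $Q(l,x)=\widehat w_l\widehat f_l(x)$ satisfies
$$
\rho(G,Q)\le2\sum_lv_l\rho(g_l,\widehat f_l)+2\rho(v,\widehat w)\le8\kappa\eta+102\,t_j\le110\,t_j .\qquad\square
$$

#### Proof of Lemma 2

Since $Q$ is good, $H^2(G,Q)\le220\,t_j$. By (3), $H^2(Q(\cdot\mid x),q(\cdot\mid x))\le t_j$ for all $x$. For $X\sim g$, inequalities (7) and (8) then give
$$
E\,H^2\big(G(\cdot\mid X),q(\cdot\mid X)\big)\le2\cdot4\cdot220\,t_j+2t_j=1762\,t_j .
$$
As $q(l\mid x)\ge t_j/k$, we may apply (9) with $B=k/t_j$:
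$$
E\,KL\big(G(\cdot\mid X),q(\cdot\mid X)\big)\le7048\,t_j\ln(ek/t_j).\tag{18}
$$

Write $\mathbf x$ for the subsample and $\mathbf y$ for a labeling, and let $G(\mathbf y\mid\mathbf x)$ and $q(\mathbf y\mid\mathbf x)$ be the corresponding product laws. If the estimators $A_t$ are randomized, draw their seeds in advance for every class, accuracy and block, and regard the seeds as part of $\mathbf x$. Put
$$
L=\ln\frac{G(\mathbf y\mid\mathbf x)}{q(\mathbf y\mid\mathbf x)},\qquad\Lambda=N_jt_j\ln\frac{ek}{t_j}\ge1 .
$$
For a labeled sample from $G$, (18) gives $EL\le7048\Lambda$. Moreover, $EL_-\le Ee^{-L}\le1$. Thus $EL_+\le7049\Lambda$, and $P(L>2^{16}\Lambda)\le1/8$.

Let $\mathcal S$ be the set of labeled samples that have a good offspring and satisfy $L\le2^{16}\Lambda$. By Lemma 1, its probability under $G$ is at least $3/8$. Let $\mathcal S_{\mathbf x}$ be its section at $\mathbf x$. The definition of $M_j$ gives
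$$
M_j\,q(\mathcal S_{\mathbf x}\mid\mathbf x)\ge G(\mathcal S_{\mathbf x}\mid\mathbf x).
$$
Therefore at least one of the $M_j$ labelings drawn from $q$ lies in $\mathcal S_{\mathbf X}$ with probability at least
$$
E\big[1-e^{-G(\mathcal S_{\mathbf X}\mid\mathbf X)}\big]\ge(1-e^{-1})\,E\,G(\mathcal S_{\mathbf X}\mid\mathbf X)\ge\tfrac38(1-e^{-1})>\tfrac15 .\qquad\square
$$

#### Proof of Lemma 3

Put $r=\max\{Pen(k),16\rho(p^*,g)\}$, and consider $p'\in\mathcal L_{k'}$ with $\rho(p^*,p')>r$. Such a member cannot beat $p^*$ without a test. Indeed, that would require $Pen(k')\le Pen(k)$ and hence $\rho(p^*,p')\le Pen(k)$.

If a test is used, then $\rho(p^*,p')>Pen(k')$. By (4) and (5), $p'$ wins with probability at most $e^{-k'-2}/|\mathcal L_{k'}|$. Summing over all $p'$ gives
$$
P\big(D(p^*)>r\big)\le\sum_{k'\ge1}e^{-k'-2}<0.1 .
$$

If $\widehat p$ and $p^*$ are different members of the lists, one of them beats the other. Thus $\rho(\widehat p,p^*)\le\max\{D(\widehat p),D(p^*)\}=D(p^*)$. On the event $D(p^*)\le r$, inequality (7) gives
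$$
\rho(\widehat p,g)\le2r+2\rho(p^*,g)\le34\,\rho(p^*,g)+2\,Pen(k).\qquad\square
$$

## References

Abramovich, F., Grinshtein, V. and Levy, T. (2021). Multiclass classification by sparse multinomial logistic regression. *IEEE Trans. Inf. Theory* **67**, 4637–4646.

Ashtiani, H., Ben-David, S., Harvey, N.J.A., Liaw, C., Mehrabian, A. and Plan, Y. (2020). Near-optimal sample complexity bounds for robust learning of Gaussian mixtures via compression schemes. *J. ACM* **67**, Article 32.

Ashtiani, H., Ben-David, S. and Mehrabian, A. (2018). Sample-efficient learning of mixtures. *Proc. 32nd AAAI Conf. on Artificial Intelligence*. arXiv:1706.01596.

Ashtiani, H. and Mehrabian, A. (2018). Some techniques in density estimation. arXiv:1801.04003.

Ben-David, S., Bie, A., Kamath, G. and Lechner, T. (2023). Distribution learnability and robustness. *Adv. Neural Inf. Process. Syst.* **36**.

Birgé, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. *Ann. Inst. H. Poincaré Probab. Statist.* **42**, 273–325.

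Birgé, L. (2013). Robust tests for model selection. *IMS Collections* **9**, 47–64.

Birgé, L. and Massart, P. (1998). Minimum contrast estimators on sieves: exponential bounds and rates of convergence. *Bernoulli* **4**, 329–375.

Celeux, G. and Diebolt, J. (1985). The SEM algorithm: a probabilistic teacher algorithm derived from the EM algorithm for the mixture problem. *Comput. Statist. Quarterly* **2**, 73–82.

Chatterjee, S. and Diaconis, P. (2018). The sample size required in importance sampling. *Ann. Appl. Probab.* **28**, 1099–1135.

Compton, S. and Li, J. (2026). Density estimation for Hellinger via minimum-distance estimators: mixtures of Gaussians, log-concave, and more. *Proc. 39th Conf. on Learning Theory*. arXiv:2606.11469.

Devroye, L. and Lugosi, G. (2001). *Combinatorial Methods in Density Estimation*. Springer, New York.

Harsha, P., Jain, R., McAllester, D. and Radhakrishnan, J. (2010). The communication complexity of correlation. *IEEE Trans. Inf. Theory* **56**, 438–449.

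Kim, A.K.H. and Samworth, R.J. (2016). Global rates of convergence in log-concave density estimation. *Ann. Statist.* **44**, 2756–2779.

Kur, G., Dagan, Y. and Rakhlin, A. (2019). Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315.

Yatracos, Y.G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.* **13**, 768–774.
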